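\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}

\title{A short proof of the 3-factor-criticality of\\ vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of odd order is {\em 3-factor-critical} if it has a perfect matching after any three of its vertices are deleted. Zhang and Sun proved that, among connected vertex-transitive graphs of odd order at least 5, only the cycles fail to have this property. We give a short proof of their theorem. It uses Tutte's 1-factor theorem and two elementary inequalities, one for edge-cuts and one for neighborhoods, both of which are proved here in full.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We call a graph {\em odd} if it has an odd number of vertices, and {\em vertex-transitive} if its automorphism group acts transitively on its vertices. Following Favaron \cite{Favaron} and Yu \cite{Yu}, a graph $G$ with $|V(G)|\equiv p\pmod 2$ is {\em $p$-factor-critical} if $G-T$ has a perfect matching for every set $T$ of $p$ vertices. It is classical that connected vertex-transitive odd graphs are 1-factor-critical \cite[Theorem 5.5.24]{LP}. Zhang and Sun settled the next case, and later treated 4-factor-criticality for graphs of even order \cite{SZ}.

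\begin{thm}[\cite{ZS}]\label{main}
Let $G$ be a connected vertex-transitive graph of odd order $n\geq5$. Then $G$ is 3-factor-critical if and only if $G$ is not a cycle.
\end{thm}

The proof in \cite{ZS} draws on theorems about the connectivity and the ordinary, super, restricted, 3-restricted and cyclic edge-connectivities of vertex-transitive graphs. It ends with a detailed study of quadrangles in graphs of degree 4 and girth 4.

In this paper we prove Theorem \ref{main} from Tutte's theorem alone. Write $c_0(G)$ for the number of odd components of $G$.

\begin{thm}[\cite{Tutte}]\label{tutte}
A graph $G$ has a perfect matching if and only if $c_0(G-Y)\leq|Y|$ for all $Y\subseteq V(G)$.
\end{thm}

As in \cite{ZS}, we take a set $X$ with $|X|\geq3$ and $c_0(G-X)\geq|X|-1$, and count the edges leaving it. The long part of that proof concerns the situation in which $G-X$ has only one component with more than one vertex. Our new step is to apply a neighborhood inequality to the isolated vertices of $G-X$. This shows at once that $G-X$ has at least two odd components with more than one vertex, and then a weak bound on edge-cuts is enough. Both inequalities come from the known method of atoms, whose sources are given below.

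Section 2 contains the bound on edge-cuts and Section 3 the neighborhood inequality. Theorem \ref{main} is deduced in Section 4.

\section{Edge-cuts of vertex-transitive graphs}

We begin with notation. Let $G$ be a graph with vertex-set $V$. For $S\subseteq V$, put $\overline S=V\setminus S$, let $e(S)$ be the number of edges of the induced subgraph $G[S]$, and let $d(S)$ be the number of edges between $S$ and $\overline S$. If $G$ is $k$-regular, then $d(S)=k|S|-2e(S)$. For all $S,U\subseteq V$ we have
\begin{equation}\label{sub}
d(S\cap U)+d(S\cup U)\leq d(S)+d(U),
\end{equation}
because the two sides differ by twice the number of edges between $S\setminus U$ and $U\setminus S$. We shall also use that a regular odd graph has even degree.

The first bound in the next lemma is essentially due to Xu \cite{Xu}, and the second to Zhang and Sun \cite[Theorem 2.8]{ZS}. We obtain both from one application of the uncrossing argument that goes back to Mader \cite{Mader}. Similar arguments appear in \cite{CLZ,HJ,SZ,ZS}.

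\begin{Lemma}\label{edge}
Let $G$ be a connected vertex-transitive graph of odd order $n$ and degree $k\geq4$, and let $W\subseteq V$ with $3\leq|W|\leq n-3$. Then $d(W)\geq2k-2$. If $G$ has no triangle, then $d(W)\geq2k$.
\end{Lemma}

\begin{proof}
Put $m=2$ if $G$ has a triangle, and $m=3$ otherwise. Among the sets $S$ with $m\leq|S|\leq n-m$, choose one with $d(S)$ minimum and, subject to this, with $s=|S|$ minimum. Since $d(W)\geq d(S)$, it suffices to prove the bounds for $S$. Since $d(\overline S)=d(S)$, we have $s\leq n-s$.

Suppose first that $s\leq2m-2$. If $m=2$, then $s=2$ and $d(S)\geq2k-2$. If $m=3$, then $G[S]$ has three vertices and at most two edges, or four vertices and at most four edges. Hence $d(S)\geq\min\{3k-4,4k-8\}\geq2k$.

Now let $s\geq2m-1\geq3$. We show that the image $T$ of $S$ under any automorphism is equal to $S$ or disjoint from $S$. Otherwise $S\cap T$ and $S\cap\overline T$ are both nonempty, and one of them has at least $m$ vertices. So some $U\in\{T,\overline T\}$ satisfies $m\leq|S\cap U|<s$. As $|U|\leq n-s$, we also have $|S\cup U|\leq n-m$. The choice of $S$ now gives $d(S\cap U)>d(S)$ and $d(S\cup U)\geq d(S)=d(U)$, contrary to (\ref{sub}).

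Thus the images of $S$ partition $V$, and so $s$ is odd. Moreover, an automorphism taking one vertex of $S$ to another maps $S$ onto itself, so $G[S]$ is regular, say of degree $r$. Both $r$ and $k$ are even, and $r<k$ since $G$ is connected. Hence $k-r\geq2$ and
\[
d(S)=s(k-r)\geq2(k-r)+2(s-2)=2k+2(s-r-2).
\]
Here $s\geq r+1$. If $G$ has no triangle, then $G[S]$ is not complete, so $s\geq r+2$. Both bounds follow.
\end{proof}

\section{A lemma on neighborhoods}

For $A\subseteq V$, let $N(A)$ be the set of all vertices that have a neighbor in $A$, and put $N[A]=A\cup N(A)$. Note that $N(A)$ is allowed to meet $A$.

The second inequality below says that $G$ is 4-connected, which is known from the work of Watkins \cite{Watkins}. One argument gives both inequalities. It is the method of atoms of Watkins, in the form developed by Hamidoune \cite{Hamidoune}, combined with the fact that $n$ is odd. In particular, Claims 1 and 2 are standard; for open neighborhoods, compare Wang and Zhang \cite[Section 2]{WZ}.

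\begin{Lemma}\label{nbr}
Let $G$ be a connected vertex-transitive graph of odd order $n$ and degree $k\geq4$. Then every nonempty set $A\subseteq V$ satisfies

(a) $|N(A)|\geq\min\{n,|A|+3\}$, and

(b) $|N[A]|\geq\min\{n,|A|+4\}$.
\end{Lemma}

\begin{proof}
For (a) put $\Gamma(A)=N(A)$ and $\varepsilon=0$; for (b) put $\Gamma(A)=N[A]$ and $\varepsilon=1$. Call $A$ {\em admissible} if $A\neq\emptyset$ and $\Gamma(A)\neq V$. We may assume that admissible sets exist. Let $\mu$ be the minimum of $f(A)=|\Gamma(A)|-|A|$ over these sets. We must show that $\mu\geq3+\varepsilon$. A {\em fragment} is an admissible set with $f(A)=\mu$, and an {\em atom} is a fragment of the smallest size. Denote this size by $a$.

\medskip
\textbf{Claim 1.} If $F$ is a fragment, then so is $F^*=V\setminus\Gamma(F)$.

The set $F^*$ is nonempty, and $\Gamma(F^*)$ misses $F$ because adjacency is symmetric. So $F^*$ is admissible, and $f(F^*)\leq(n-|F|)-(n-|\Gamma(F)|)=\mu$. This proves Claim 1.

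\medskip
\textbf{Claim 2.} If an atom $A$ meets a fragment $F$, then $A\subseteq F$.

Since $\Gamma(A\cup F)=\Gamma(A)\cup\Gamma(F)$ and $\Gamma(A\cap F)\subseteq\Gamma(A)\cap\Gamma(F)$, we have
\begin{equation}\label{gam}
|\Gamma(A\cup F)|\leq|\Gamma(A)|+|\Gamma(F)|-|\Gamma(A\cap F)|.
\end{equation}
The set $A\cap F$ is admissible, and $|\Gamma(F)|\leq n-a$ by Claim 1. Hence the right side of (\ref{gam}) is at most $(a+\mu)+(n-a)-(1+\mu)=n-1$, so $A\cup F$ is admissible too. By (\ref{gam}) again, $f(A\cap F)+f(A\cup F)\leq2\mu$. Thus $A\cap F$ is a fragment, and it equals $A$ because $A$ is an atom. This proves Claim 2.

\medskip
The atoms cover $V$ by vertex-transitivity, and they are pairwise disjoint by Claim 2. So $a$ is odd, and so is the number of atoms. This number is at least 3, since $V$ is not admissible. By the two claims, $F^*$ is a union of atoms for every fragment $F$, and hence so is $\Gamma(F)$.

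Contracting each atom to a vertex gives a connected graph on at least three vertices. Therefore some atom $A$ is joined by edges to two other atoms. Then $\Gamma(A)$ contains these two atoms, and it also contains $A$ when $\varepsilon=1$. So $\mu=|\Gamma(A)|-a\geq(1+\varepsilon)a$, which is at least $3+\varepsilon$ if $a\geq3$. If $a=1$, then $\mu=k+\varepsilon-1\geq3+\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{main}}

A cycle $v_1v_2\ldots v_nv_1$ with $n\geq5$ is not 3-factor-critical, since deleting $v_1$, $v_3$ and $v_4$ isolates $v_2$.

Conversely, assume that $G$ is not a cycle. Its degree $k$ is even, so $k\geq4$. Suppose that $G-T$ has no perfect matching for some set $T$ of three vertices. By Theorem \ref{tutte}, there is a set $Y\subseteq\overline T$ with $c_0(G-T-Y)>|Y|$. These two numbers have the same parity, because $G-T$ has even order. So $X=T\cup Y$ satisfies $|X|\geq3$ and $c_0(G-X)\geq|X|-1$.

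Let $I$ be the set of isolated vertices of $G-X$, and let $W_1,\ldots,W_t$ be the vertex-sets of the other odd components of $G-X$. Then $3\leq|W_i|\leq n-3$ for each $i$, and
\begin{equation}\label{def}
|X|-|I|\leq t+1.
\end{equation}
We also have $|X|-|I|\geq3$. This is clear if $I=\emptyset$, and otherwise it follows from Lemma \ref{nbr}(a), since $N(I)\subseteq X\neq V$. Hence $t\geq2$.

Every edge leaving a component of $G-X$ ends in $X$, so
\[
k|I|+\sum_{i=1}^t d(W_i)\leq d(X)=k|X|-2e(X).
\]
Together with Lemma \ref{edge} and (\ref{def}), this gives
\[
(2k-2)t\leq\sum_{i=1}^t d(W_i)\leq k(t+1)-2e(X)\leq k(t+1)\leq(2k-2)t,
\]
where the last step holds because $(k-2)t\geq2(k-2)\geq k$. So equality holds throughout. In particular, $t=2$, $e(X)=0$ and $d(W_1)=2k-2$.

By Lemma \ref{edge}, $G$ has a triangle, and so every vertex lies in a triangle. A triangle through a vertex of $I$ would contain an edge of $G[X]$. Hence $I=\emptyset$, and $|X|\leq3$ by (\ref{def}). Now $N[W_1]$ is contained in $W_1\cup X$, so it has at most $|W_1|+3$ vertices and misses $W_2$. This contradicts Lemma \ref{nbr}(b), and the theorem is proved. \qed

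\end{document}
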